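# Height and contour processes of multitype Crump–Mode–Jagers forests: survival probabilities determine the scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Crump–Mode–Jagers (CMJ) forests whose individuals carry types in an arbitrary space, and ask when they converge to a Lévy forest. We show that a Kolmogorov estimate for the survival probability is sufficient, for every critical or subcritical branching mechanism satisfying Grey's condition. No variance, regeneration or mixing assumption is needed. For a population started from its stable composition, the estimate is also necessary. Moreover, convergence of the total reproductive value of such a population to a continuous-state branching process is equivalent to convergence of its sampled genealogies.

As applications, we show that (1) the height and contour processes of an ergodic model with short edges converge functionally as soon as the Kolmogorov estimate holds, (2) the estimate follows from a one-generation condition and a sharp polynomial mixing rate, and (3) the forest of a semi-pushed front converges to the stable forest.

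**Contents.** 1. Introduction. 2. Value, height and contour processes. 3. Convergence of the forest. 4. Convergence of the height and contour processes. 5. Preliminary results. 6. Proof of Theorems 3.1 and 3.2. 7. Proof of Theorems 4.1 and 4.3. 8. Some examples. Appendix A. The stable population.

## 1. Introduction

### 1.1. Galton–Watson forests and Lévy forests

Three limit theorems describe a large critical Galton–Watson population. The first, due to Kolmogorov and Slack [24], estimates the survival probability. The second [14] gives the convergence of the population size to a continuous-state branching process (CSBP). The third, due to Aldous [2] and to Duquesne and Le Gall [8], gives the convergence of the height and contour processes to the process encoding a Lévy forest.

The third theorem appears much stronger than the other two. Its usual proof relies on a special feature of the model: the Lukasiewicz path is a random walk.

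### 1.2. Crump–Mode–Jagers forests with types

Schertzer and Simatos [21] asked how far this picture extends when individuals have arbitrary life lengths and ages at childbearing. When edges are short, they obtained the Lévy forest again, in the sense of finite-dimensional distributions, and they showed that functional convergence can fail. Their sequels [22, 23] treat long edges. In all three papers the lives are i.i.d., so the Lukasiewicz path is still a random walk.

In the general branching process of Jagers [16], the law of a life depends on a type received at birth. This framework contains multitype Galton–Watson processes, varying environments and spatial branching processes. The random walk is lost, and invariance principles have been proved one class of models at a time.

Brownian limits were obtained by Miermont [19] for finitely many types, by de Raphélis [6] for countably many, by Powell [20] for branching diffusions, and by Foutel-Rodier [10] and Horton and Powell [15] for classes of branching Markov processes. Less is known about limits with jumps. Berzunza [5] treated finitely many types, and de Raphélis [7] treated the range of a random walk on a tree. For semi-pushed fronts, Tourniaire [26] found a stable CSBP. The genealogy of the living population was then obtained by a separate moment analysis [11].

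### 1.3. Scaling limits

We prove that the first of the three limit theorems implies the third, whatever the types and the lives. Suppose that an individual has descendants after time $t$ with probability close to $v(t)h$. Here $h$ is its reproductive value and $v$ is the extinction function of a branching mechanism $\psi$. Then the forest converges to the $\psi$-Lévy forest, uniformly in the heights and respecting the planar order (Theorem 3.1).

For a population with stable composition we prove the converse. We also show that, in this case, demography determines genealogy. If the total reproductive value converges to a CSBP, then the sampled genealogies converge to those of the associated Lévy forest (Theorem 3.2). Neither statement assumes irreducibility or mixing.

For a fixed ergodic model with short edges, a Kolmogorov estimate of index $-\rho$ yields functional convergence of the height and contour processes. The limit is the stable height process of index $1+1/\rho$ (Theorem 4.1). Theorem 4.3 derives the estimate from one-generation data. It applies whether the jumps of the limit come from large families or from excursions to very fertile types.

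### 1.4. Technical challenges

We explore the forest by levels and recover the depth-first order afterwards. The basic object is the flow of subordinators of Bertoin and Le Gall [4]. This flow was used in [3] to pass from population size to genealogy in a particular model. For a single type, Duquesne and Winkel [9] have also proved invariance principles without the Lukasiewicz path.

There are two main difficulties. First, the flow does not see thin spikes of the height function, and these must be excluded in both directions. Second, the law of the total population does not obviously prevent hidden types from carrying information about the future. We exclude this through the equality case of Jensen's inequality (Proposition 5.2).

### 1.5. Perspectives

Our results concern the first universality class of [21], whose limits are Lévy forests. We do not treat long edges in the presence of types, nor conditioning on the exact size of a tree. We do not know whether Theorem 3.2 remains true without a stable composition.

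## 2. Value, height and contour processes

### 2.1. Notation

Types belong to a standard Borel space $E$. A *stick* is a list
$$\omega=\big(V,(y_1,x_1),\dots,(y_\xi,x_\xi)\big),\qquad 0<V<\infty,\quad V\ge y_1\ge\dots\ge y_\xi>0,$$
with $\xi$ finite. It describes a life of length $V$, with a child of type $x_i$ born at age $y_i$. An individual of type $x$ draws its stick from a probability kernel $P_x(d\omega)$, independently of the past.

An individual born at time $b$ is alive during $[b,b+V)$. Its *state* at age $a$ is $s=(\omega,a)$. A forest starts at time $0$ from a finite, possibly random, list of roots in given states. A root in state $(\omega,a)$ bears only the children with $y_i>a$. We write $\mathbb P_s$ for the law of a single tree with root state $s$. All trees are assumed to be almost surely finite.

### 2.2. Order, distance and value

As in [21], individuals are listed in depth-first order, with siblings ordered from the last born to the first born. The height process $\mathbb H(k)$ is the birth time of the $k$th individual. The contour process $\mathbb C$ is the height of a particle that goes around the forest at unit speed.

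A *point* of the forest $\mathbb F$ is a pair $\mathbf x=(u,t)$ such that $u$ is alive at time $t$. Its height is $|\mathbf x|=t$. For a function $f$ of the state, $f(\mathbf x)$ is its value at the state of $u$ at time $t$. We order points first by individual and then by height. The tree distance, with all roots glued together, is
$$d(\mathbf x,\mathbf y)=|\mathbf x|+|\mathbf y|-2\inf_{[\mathbf x,\mathbf y]}|\cdot|,\qquad \mathbf x\le\mathbf y. \tag{2.1}$$
The associated complete metric space is also denoted by $\mathbb F$.

The *progeny* of $(u,r)$ consists of the points $(u,t)$ with $t\ge r$, together with the subtrees of the children of $u$ born after time $r$. It is an interval for the order, and its first element is $(u,r)$. The progenies of the points of height $r$ partition $\{|\cdot|\ge r\}$.

Let $\mathcal G_r$ be generated by the initial states and the sticks of the individuals born by time $r$. Given $\mathcal G_r$, these progenies are independent, with laws $\mathbb P_s$. Define
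$$M_tf(s)=\mathbb E_s\sum_{|\mathbf x|=t}f(\mathbf x),\qquad G_tf(s)=\mathbb E_s\Big[1-\prod_{|\mathbf x|=t}(1-f(\mathbf x))\Big],$$
the latter for $0\le f\le1$. Both families are semigroups, and
$$|G_tf-G_tg|\le M_t|f-g|. \tag{2.2}$$
The *survival probability* is $q_t=G_t1$.

A *value* is a function $h\ge0$ of the state, right-continuous in the age, such that $M_th\le h$. The total value
$$W(t)=\sum_{|\mathbf x|=t}h(\mathbf x)$$
is then a right-continuous supermartingale. Writing $d\mathbf x$ for the length measure, we set
$$\mathbf m(d\mathbf x)=h(\mathbf x)\,d\mathbf x,\qquad \tilde{\mathbf m}(d\mathbf x)=e^{-|\mathbf x|}\,\mathbf m(d\mathbf x).$$
The notation $\mathbf m(\le\mathbf x)$ stands for the mass of the points preceding $\mathbf x$.

We abbreviate the rooted Gromov–Hausdorff–Prokhorov topology [1] by GHP, and the rooted Gromov–Prokhorov topology [13] by GP. Convergence in GP amounts to joint convergence of the total mass and of the heights and mutual distances of finitely many sampled points.

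### 2.3. Lévy forests

Fix a branching mechanism
$$\psi(\lambda)=\kappa\lambda+\beta_0\lambda^2+\int_0^\infty(e^{-\lambda r}-1+\lambda r)\,\Pi(dr),$$
with $\kappa,\beta_0\ge0$ and $\int (r\wedge r^2)\,\Pi(dr)<\infty$. We assume Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$.

Let $\partial_tu_t(\lambda)=-\psi(u_t(\lambda))$ with $u_0(\lambda)=\lambda$, and let $v(t)=u_t(\infty)$. Then $v$ is a decreasing bijection of $(0,\infty)$, and $u_t(v(r))=v(t+r)$.

Let $H$ be the continuous $\psi$-height process and $L^t$ its local time at level $t$. Given $z>0$, we stop both at the time $\zeta$ when $L^0$ reaches $z$. We use the following facts from [8, Sections 1.3 and 1.4].

* **(F1)** Each $L^t$ is continuous and increases only on $\{H=t\}$. Moreover, $\int_0^\tau g(H)=\int_0^\infty g(t)L^t(\tau)\,dt$.
* **(F2)** The process $Z(t)=L^t(\zeta)$ is a CSBP with cumulant $u$, started from $z$. Also, $\mathbb P(\max H\le t)=e^{-zv(t)}$.
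* **(F3)** For $r<t$, put $F_{r,t}(b)=L^t(\zeta\wedge\inf\{\tau:L^r(\tau)>b\})$. Let $0=t_0<\dots<t_k$. The functions $F_{t_{j-1},t_j}$ are jointly distributed as $\sigma_j(\cdot\wedge Z_{j-1})$. Here the $\sigma_j$ are independent subordinators with exponents $u_{t_j-t_{j-1}}$, and $Z_0=z$, $Z_j=\sigma_j(Z_{j-1})$.

Fact (F3) combines the Ray–Knight theorem with the independence of the parts of $H$ above and below a level.

The Lévy forest $\mathbb F_\infty$ is the real tree coded by $H$. It carries the image $\mathbf m_\infty$ of Lebesgue measure on $[0,\zeta]$, and the measure $\tilde{\mathbf m}_\infty=e^{-|\cdot|}\mathbf m_\infty$.

## 3. Convergence of the forest

### 3.1. Probabilistic set-up

For each $p\ge1$, consider a forest $\mathbb F_p$ with a value $h_p$. The type space and the law of the sticks may depend on $p$. All scaling constants are absorbed in the model, and we often omit the index $p$. Write
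$$\|f\|_r=\mathbb E\sum_{\mathbf x\in\mathbb F_p,\ |\mathbf x|=r}|f(\mathbf x)|.$$

**Condition K.** *For all $r\ge0$ and $t>0$, we have $\|q_t-v(t)h_p\|_r\to0$ as $p\to\infty$.*

This is Kolmogorov's estimate, averaged over the states that occur. The next condition says that the population starts from its stable composition.

**Condition S.** *The roots form a Poisson population, listed in random order, with finite intensity $\mu_p$ such that $\mu_p(h_p)=1$. There are $\kappa_p\ge0$ with $\kappa_p\to\kappa$ such that $\mu_pM_t=e^{-\kappa_pt}\mu_p$ and, $\mu_p$-a.e., $M_th_p=e^{-\kappa_pt}h_p$.*

Under Condition S we take $z=1$. Condition K then reads $\mu_p(|q_t-v(t)h_p|)\to0$ for every $t>0$.

### 3.2. Main results

**Theorem 3.1.** *Assume that $W_p(0)\to z$ in $L^1$ and that Condition K holds. Then the forests can be coupled with $H$ so that, in probability,*
$$\sup_{\mathbf x\in\mathbb F_p}\big|\,|\mathbf x|-H(\mathbf m_p(\le\mathbf x))\,\big|\to0\qquad\text{and}\qquad\mathbf m_p(\mathbb F_p)\to\zeta .$$
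*In particular, $(\mathbb F_p,\mathbf m_p)\Rightarrow(\mathbb F_\infty,\mathbf m_\infty)$ in GHP.*

**Theorem 3.2.** *Assume Condition S.*

*(a) The finite-dimensional distributions of $W_p$ converge to those of $Z$ if and only if $(\mathbb F_p,\tilde{\mathbf m}_p)\Rightarrow(\mathbb F_\infty,\tilde{\mathbf m}_\infty)$ in GP.*

*(b) The following are equivalent:*

1. *Condition K holds;*
2. *the finite-dimensional distributions of $W_p$ converge to those of $Z$, and the extinction time of $\mathbb F_p$ converges in law to that of $Z$;*
3. *$(\mathbb F_p,\mathbf m_p)\Rightarrow(\mathbb F_\infty,\mathbf m_\infty)$ in GHP.*

### 3.3. Overview of the proofs

Both theorems go through the functions
$$w_{t,\lambda}(s)=1-\mathbb E_se^{-\lambda W(t)}=G_t(1-e^{-\lambda h})(s)$$
and the following intermediate condition.

**Condition Q.** *For all $r,t,\lambda\ge0$, we have $\|w_{t,\lambda}-u_t(\lambda)h_p\|_r\to0$.*

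The case $t=0$ is equivalent to
$$\|h\mathbf 1_{\{h>\delta\}}\|_r\to0\qquad\text{for all }r\ge0\text{ and }\delta>0. \tag{3.1}$$

In Section 5 we derive Condition Q, first from Condition K and then from the convergence of $W_p$. In Section 6 we show that it implies convergence of the local times and convergence in measure of the heights. It also excludes downward spikes. Condition K is then used once more, to exclude upward spikes.

## 4. Convergence of the height and contour processes

### 4.1. Main result

We now fix the model. Let $\mathsf Mf(x)=E_x\sum_if(x_i)$ be its mean kernel over one generation.

**Condition E.** *There are a probability $\pi$ on $E$ and a function $\varphi:E\to(0,\infty)$ in $L^1(\pi)$ such that $\pi\mathsf M=\pi$ and $\mathsf M\varphi=\varphi$. The only solutions of $\mathsf Mf=f$ in $L^1(\pi)$ are the multiples of $\varphi$. Moreover,*
$$\bar V=E_\pi V<\infty\qquad\text{and}\qquad E_\pi\sum_iy_i\varphi(x_i)<\infty .$$

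For a single type, these two inequalities are the short edge conditions of [21]. We normalize $\varphi$ so that the last expectation equals $1$, and set
$$h(\omega,a)=\sum_{i:\,y_i>a}\varphi(x_i),\qquad \mu(d\omega,da)=P_\pi(d\omega)\mathbf 1_{\{0\le a<V\}}\,da,\qquad q(t)=\mu(q_t).$$
Then $\mu(h)=1$. By Lemma A.1, $h$ is a value, and both $\mu$ and $h$ are invariant under $M_t$.

Consider a tree grown from a newborn whose type has law $\nu$. We call $\nu$ *regular* if there is a bounded random time $U$, depending on the tree only through the type of the root, such that:

* the mean number of births up to time $U$ is finite;
* the mean measure $\nu'$ of the states at time $U$ satisfies $\nu'(h)>0$ and $\nu'\le C\mu$ for some $C$.

By Lemma A.1, every law dominated by a multiple of $\pi_1=E_\pi\sum_i(y_i\wedge1)\delta_{x_i}$ is regular. This includes the Dirac mass at any atom of $\pi$.

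**Theorem 4.1.** *Assume Condition E and that, for some $\rho>0$,*
$$q\text{ is regularly varying at infinity with index }-\rho,\qquad q_t/q(t)\to h\ \text{ in }L^1(\mu). \tag{4.1}$$
*Then $\rho\ge1$. Let $N_n=n/q(n)$, and let $H$ be the unstopped height process of $\psi(\lambda)=\rho\lambda^{1+1/\rho}$. For an infinite sequence of i.i.d. trees with a regular root law,*
$$\Big(\tfrac1n\mathbb H([N_nt]),\ \tfrac1n\mathbb C(N_nt)\Big)_{t\ge0}\Longrightarrow\Big(H(t),\ H\big(t/(2\bar V)\big)\Big)_{t\ge0}$$
*for the topology of uniform convergence on compact sets.*

*Conversely, assume Condition E and consider the Poisson populations with intensity $b_n\mu$, value $h/b_n$ and lengths divided by $n$. If they converge in GHP to a critical Lévy forest for some sequence $(b_n)$, then (4.1) holds.*

**Remark 4.2.** Suppose that the total masses of the measures $(M_t(s,\cdot)-h(s)\mu)^+$ have $\mu$-integral $o(q(t))$. Then the first half of (4.1) implies the second. Indeed,
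$$q_{(1+\delta)t}\le M_{\delta t}q_t\le q(t)h+e_t,\qquad e_t\ge0,\quad \mu(e_t)=o(q(t)).$$
Hence $\mu(|q_{(1+\delta)t}-q(t)h|)\le q(t)-q((1+\delta)t)+2\mu(e_t)$. Divide by $q(t)$, then let $t\to\infty$ and $\delta\to0$. For such models, the survival exponent alone determines the limit.

### 4.2. A one-generation criterion

Suppose now that all life lengths and all ages at childbearing equal $1$. This covers any branching Markov process observed at integer times. Let
$$\mathsf Gf(x)=E_x\Big[1-\prod_i(1-f(x_i))\Big].$$

**Condition R.** *There are functions $f_\varepsilon:E\to[0,1]$ such that, as $\varepsilon\to0$:*

* *$f_\varepsilon/\varepsilon\to\varphi$ in $L^1(\pi)$;*
* *$\Psi(\varepsilon)=\pi(f_\varepsilon-\mathsf Gf_\varepsilon)$ is regularly varying with index $\alpha\in(1,2]$;*
* *$(f_\varepsilon-\mathsf Gf_\varepsilon)/\Psi(\varepsilon)$ is relatively compact in $L^1(\pi)$ along every sequence $\varepsilon\to0$.*

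Set $\rho=1/(\alpha-1)$ and choose $\varepsilon_n\to0$ with $n\Psi(\varepsilon_n)/\varepsilon_n\to\rho$. This sequence is regularly varying with index $-\rho$. For a constant $C$, let
$$\beta_C(n)=\int\pi(dx)\,\big(\mathsf M^n(x,\cdot)-C\varphi(x)\pi\big)^+(E).$$

**Theorem 4.3.** *Assume Conditions E and R, and let $\psi(\lambda)=\rho\lambda^\alpha$.*

*(a) The convergences of Theorem 3.2(a) hold for the Poisson populations with intensity $\mu/\varepsilon_n$, value $\varepsilon_nh$ and lengths divided by $n$.*

*(b) If $\beta_C(n)=o(\varepsilon_n)$ for some $C$, then $q(n)\sim\varepsilon_n$ and (4.1) holds.*

Section 8 verifies these hypotheses in several cases. It also shows that $o(\varepsilon_n)$ cannot be replaced by $O(\varepsilon_n)$.

## 5. Preliminary results

### 5.1. From survival to Laplace transforms

The next lemma is a multitype form of the argument by which Slack [24] deduces Yaglom's law from the survival probability.

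**Lemma 5.1.** *If $\sup_p\mathbb EW_p(0)<\infty$, then Condition K implies Condition Q.*

*Proof.* Since $q_t\le1$, Condition K gives $\|(v(t)h-1)^+\|_r\to0$. Choosing $v(t)=2/\delta$ proves (3.1). As $\|h\|_r$ is bounded, it follows that $\|1-e^{-\lambda h}-\lambda h\|_r\to0$.

For $\lambda>0$, write $\lambda=v(t')$. By (2.2),
$$\|w_{t,\lambda}-q_{t+t'}\|_r\le\|1-e^{-\lambda h}-q_{t'}\|_{r+t}\to0 .$$
We conclude with Condition K and the identity $v(t+t')=u_t(\lambda)$. ∎

### 5.2. Types carry no hidden information

**Proposition 5.2.** *Assume Condition S. If $(W_p(r),W_p(t))\Rightarrow(Z(r),Z(t))$ for all $0<r<t$, then Condition Q holds.*

*Proof.* Let $\mathbf N=\int\mu_p(ds)\mathbb P_s$, and let $\|\cdot\|$ be the norm of $L^1(\mu_p)$. The exponential formula turns the hypothesis into
$$\mathbf N\big[1-e^{-\theta W(r)-\lambda W(r+t)}\big]\to u_r(\theta+u_t(\lambda)),\qquad r,t>0,\quad\theta,\lambda\ge0. \tag{5.1}$$
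Jensen's inequality gives $w_{r,\theta}\le1-e^{-\theta h}\le\theta h$. Therefore
$$\|\theta h-w_{r,\theta}\|\to\theta-u_r(\theta). \tag{5.2}$$
Letting $r\to0$ proves Condition Q for $t=0$.

Fix $r,t,\lambda>0$. Write $w=w_{t,\lambda}$, $u=u_t(\lambda)$ and $W=W(r)$, and let
$$Y=\sum_{|\mathbf x|=r}w(\mathbf x)\le\lambda W.$$
The conditional mean of $e^{-\lambda W(r+t)}$ given $\mathcal G_r$ is $\prod_{|\mathbf x|=r}(1-w(\mathbf x))$. By (3.1),
$$\mathbf N\Big|\prod_{|\mathbf x|=r}(1-w(\mathbf x))-e^{-Y}\Big|\le\mu_p(w^2)\to0. \tag{5.3}$$
Comparing (5.1) at $(\theta,\lambda)$ and at $(\theta+u,0)$, we obtain
$$\mathbf N\big[e^{-\theta W}(e^{-uW}-e^{-Y})\big]\to0,\qquad\theta\ge0. \tag{5.4}$$
On the other hand, the stability of $\mu_p$ gives
$$\mathbf N[Y-uW]=e^{-\kappa_pr}(\mu_p(w)-u)\to0. \tag{5.5}$$

Consider the probability measure $e^{\kappa_pr}W\cdot\mathbf N$. The functions of $\theta$ in (5.1) are concave, so their derivatives converge. Hence the Laplace transform of $W$ under this probability tends to $e^{\kappa r}u_r'(\theta)$. This limit equals $1$ at $0$ and vanishes at infinity, so $W$ has a limit law on $(0,\infty)$.

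The variable $\Theta=Y/W-u$ lies in $[-u,\lambda]$. Let $(W_*,\Theta_*)$ be a subsequential limit of $(W,\Theta)$. Then (5.4) and (5.5) become
$$\mathbb E\Big[e^{-(\theta+u)W_*}\,\frac{1-e^{-W_*\Theta_*}}{W_*}\Big]=0\quad\text{for all }\theta\ge0,\qquad\mathbb E\Theta_*=0 .$$
The integrands here are bounded and continuous.

By uniqueness of Laplace transforms, $\mathbb E[e^{-W_*\Theta_*}\mid W_*]=1$. Jensen's inequality then gives $\mathbb E[\Theta_*\mid W_*]\ge0$, with equality only if $\Theta_*$ vanishes conditionally on $W_*$. Since $\mathbb E\Theta_*=0$, we get $\Theta_*=0$. In other words, $\mathbf N|Y-uW|\to0$.

With (5.3), this shows that $\|w_{r+t,\lambda}-w_{r,u}\|\to0$. By (5.2),
$$\limsup_p\|w_{r+t,\lambda}-u_t(\lambda)h\|\le u_t(\lambda)-u_{r+t}(\lambda).$$
It remains to let $r\to0$ with $r+t$ fixed. ∎

## 6. Proof of Theorems 3.1 and 3.2

In Sections 6.1–6.3 we assume that $W_p(0)\to z$ in $L^1$ and that Condition Q holds. By (3.1), $\eta_r=\max_{|\mathbf y|=r}h(\mathbf y)$ tends to $0$ in probability for each $r$.

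### 6.1. Convergence of the flow

Define the discrete local times
$$\ell^t(\mathbf x)=\sum_{\mathbf y\le\mathbf x,\ |\mathbf y|=t}h(\mathbf y).$$
For $r<t$, consider the points $\mathbf y$ of height $r$ with $\ell^r(\mathbf y)\le b$. Let $F^p_{r,t}(b)$ be the total value at height $t$ of their progenies. Progenies are intervals, so
$$F^p_{r,t}(\ell^r(\mathbf x)-)\le\ell^t(\mathbf x)\le F^p_{r,t}(\ell^r(\mathbf x)), \tag{6.1}$$
where left limits at $0$ are taken to be $0$. The same inequalities hold for $L$ and $F$.

Fix a grid $0=t_0<\dots<t_k$. Abbreviate $F^p_j=F^p_{t_{j-1},t_j}$ and $F_j=F_{t_{j-1},t_j}$.

**Lemma 6.1.** *The finite-dimensional distributions of $(F^p_j(b):1\le j\le k,\ 0\le b\le\infty)$ converge to those of $(F_j(b))$.*

*Proof.* Let $r<t$ and $0\le b_1<\dots<b_m\le\infty$. The successive increments of $F^p_{r,t}$ up to $b_1,\dots,b_m$ come from disjoint $\mathcal G_r$-measurable sets $J_i$ of points of height $r$. Given $\mathcal G_r$, their joint Laplace transform is
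$$\prod_i\prod_{\mathbf y\in J_i}\big(1-w_{t-r,\lambda_i}(\mathbf y)\big).$$
By Condition Q, this differs by $o(1)$ in $L^1$ from
$$\exp\Big(-\sum_iu_{t-r}(\lambda_i)\sum_{\mathbf y\in J_i}h(\mathbf y)\Big).$$
With $b_0=0$, the inner sum is within $\eta_r$ of $b_i\wedge W_p(r)-b_{i-1}\wedge W_p(r)$. Since $W_p(t)=F^p_{r,t}(\infty)$, the result follows from (F3) by induction on $k$. ∎

The next lemma says that the flow determines the order in which local time is accumulated at the different levels.

**Lemma 6.2.** *Almost surely, the curve $\Gamma=\{(L^{t_j}(\tau))_{0\le j\le k}:\tau\le\zeta\}$ equals*
$$\Gamma'=\{(b_0,\dots,b_k):\ 0\le b_0\le z,\ F_j(b_{j-1}-)\le b_j\le F_j(b_{j-1})\text{ for }1\le j\le k\}.$$

*Proof.* We have $\Gamma\subset\Gamma'$ by the analogue of (6.1).

For an index $i$ and a rational $c>0$, put $c_i=c$ and $c_j=F_j(c_{j-1})$ for $j>i$. By the independence in (F3), almost surely $F_j$ is continuous at $c_{j-1}$, for all these choices at once.

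Let $b,b'\in\Gamma'$ first differ at index $i$, with $b_i<b_i'$. Choose a rational $c$ strictly between these two numbers. By induction, $b_j\le c_j\le b'_j$ for all $j\ge i$. Thus $\Gamma'$ is totally ordered for the coordinatewise order.

The sum of the coordinates is therefore injective on $\Gamma'$, with values in $[0,\sum_jZ(t_j)]$. By continuity, it already takes all these values on $\Gamma$. ∎

### 6.2. Convergence of the local times

Let $[t]_m$ be the largest point of the grid $2^{-m}\mathbb N\cap[0,m]$ not exceeding $t$. Put
$$R^m_p=\int_0^\infty e^{-t}\sup_{\mathbf x}|\ell^t(\mathbf x)-\ell^{[t]_m}(\mathbf x)|\,dt,$$
and define $R^m$ in the same way from $L$.

**Lemma 6.3.** *For every $\delta>0$, we have $\lim_m\limsup_p\mathbb P(R_p^m>\delta)=0$ and $\lim_m\mathbb P(R^m>\delta)=0$.*

*Proof.* For $r<t$, (6.1) gives
$$\sup_{\mathbf x}|\ell^t-\ell^r|\le\Delta_p(r,t):=\sup_{b\le W_p(r)}|F^p_{r,t}(b)-b|.$$
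Define $\Delta(r,t)$ likewise from $F_{r,t}$ and $Z(r)$. By monotonicity, for every $c>0$,
$$\Delta_p(r,t)\le c+\max_{0\le i\le1+W_p(r)/c}|F^p_{r,t}(ic)-ic\wedge W_p(r)|.$$
Lemma 6.1 thus gives $\limsup_p\mathbb E[\Delta_p\wedge B]\le\mathbb E[\Delta\wedge B]$ for every $B$.

As $r\uparrow t$, we have $u_{t-r}(\lambda)\to\lambda$. The subordinator in (F3) then tends to the identity, so $\Delta(r,t)\to0$ in probability.

Finally, $\sup_{\mathbf x}|\ell^t-\ell^r|\le\sup W_p$, which is tight by the maximal inequality. Dominated convergence on the event $\{\sup W_p\le B\}$ proves the first claim. The second is proved in the same way. ∎

Define the *rank* $A_p$ and its continuous analogue by
$$A_p(\mathbf x)=\tilde{\mathbf m}_p(\le\mathbf x)=\int_0^\infty e^{-t}\ell^t(\mathbf x)\,dt,\qquad A(\tau)=\int_0^\tau e^{-H}=\int_0^\infty e^{-t}L^t(\tau)\,dt.$$
The rank is nondecreasing and has no jumps. It maps $\tilde{\mathbf m}_p$ to Lebesgue measure on $[0,\tilde{\mathbf m}_p(\mathbb F_p)]$. Set $\tilde H=H\circ A^{-1}$ and $\tilde L^t=L^t\circ A^{-1}$, extended continuously by constants outside $[0,A(\zeta)]$.

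**Proposition 6.4.** *There is a coupling under which, in probability, $\tilde{\mathbf m}_p(\mathbb F_p)\to A(\zeta)$ and*
$$\sup_{\mathbf x}|\ell^t(\mathbf x)-\tilde L^t(A_p(\mathbf x))|\to0\quad\text{for each dyadic }t, \tag{6.2}$$
$$\int1\wedge\big|\,|\mathbf x|-\tilde H(A_p(\mathbf x))\,\big|\ \tilde{\mathbf m}_p(d\mathbf x)\to0. \tag{6.3}$$

*Proof.* Consider the $m$th grid. By Lemma 6.1 and Skorokhod's theorem, we may assume that almost surely $W_p(0)\to z$ and $F^p_j\to F_j$ at all rationals and at infinity. The forests and $H$ are then drawn from their conditional laws given these variables.

By (6.1), every limit point of vectors $(\ell^{t_j}(\mathbf x_p))_j$ lies in $\Gamma'=\Gamma$. Hence there are random numbers $e_p^m$, tending to $0$ as $p\to\infty$, and times $\tau(\mathbf x)\le\zeta$ such that
$$|\ell^{t_j}(\mathbf x)-L^{t_j}(\tau(\mathbf x))|\le e^m_p,\qquad|W_p(t_j)-Z(t_j)|\le e^m_p$$
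for all $j$ and $\mathbf x$.

Let $m=m(p)$ tend to infinity so slowly that $e_p=e_p^m+R^m_p+R^m\to0$ in probability. The resulting couplings can be realized with a single copy of $H$. For every $\mathbf x$,
$$\int_0^\infty e^{-t}|\ell^t(\mathbf x)-L^t(\tau(\mathbf x))|\,dt\le e_p. \tag{6.4}$$
In particular $|A_p(\mathbf x)-A(\tau(\mathbf x))|\le e_p$. The total masses also differ by at most $e_p$. Uniform continuity of $\tilde L^t$ now gives (6.2).

Consider the image of $\tilde{\mathbf m}_p$ under $(A_p,|\cdot|)$, and the image of Lebesgue measure on $[0,A(\zeta)]$ under $b\mapsto(b,\tilde H(b))$. By (6.4) and (F1), their distribution functions differ uniformly by $O(e_p)$. Integrating the bounded continuous function $(b,t)\mapsto1\wedge|t-\tilde H(b)|$ gives (6.3). ∎

### 6.3. Absence of spikes

Fix a dyadic $\varepsilon>0$. Call $\mathbf x$ *good* if $\big|\,|\mathbf x|-\tilde H(A_p(\mathbf x))\,\big|\le\varepsilon$. For $T$ large, $c$ small and then $p$ large, the following properties hold with probability as close to $1$ as we wish:

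* $\max H<T$, and $\tilde H$ oscillates by less than $\varepsilon$ on intervals of length $2c$;
* the points that are not good have $\tilde{\mathbf m}_p$-mass less than $c/4$;
* $|\tilde{\mathbf m}_p(\mathbb F_p)-A(\zeta)|<c/4$.

We work on this event in the next two proofs.

**Lemma 6.5.** *We have $\sup_{\mathbf x}(\tilde H(A_p(\mathbf x))-|\mathbf x|)^+\to0$ in probability. Consequently, $(\mathbb F_p,\tilde{\mathbf m}_p)\Rightarrow(\mathbb F_\infty,\tilde{\mathbf m}_\infty)$ in GP.*

*Proof.* Suppose that $b=A_p(\mathbf x)$ and $\tilde H(b)>|\mathbf x|+3\varepsilon$. Choose $r\in\varepsilon\mathbb N\cap[0,T]$ with $|\mathbf x|<r\le|\mathbf x|+\varepsilon$. On $[b-c,b+c]$ we have $\tilde H>r+\varepsilon$, so $\tilde L^r$ is constant there. Given $\delta>0$, (6.2) lets us assume that $\ell^r$ varies by at most $\delta$ over the points with rank in this interval.

Each half of the interval carries good points of mass at least $c/2$, and these points lie above level $r$. Each of them has the same value of $\ell^r$ as its ancestor at level $r$. No progeny from level $r$ contains $\mathbf x$, so none meets both halves.

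Consider the windows
$$\{\mathbf y:|\mathbf y|=r,\ i\delta\le\ell^r(\mathbf y)\le(i+3)\delta\},\qquad0\le i\le W_p(r)/\delta .$$
We have shown that one of them splits into an initial and a final segment, each with progeny of total $\tilde{\mathbf m}_p$-mass at least $c/2$.

We now bound the probability of such a splitting. Given $\mathcal G_r$, the masses of the progenies are independent, with means at most $h(\mathbf y)$. The total value of a window is at most $3\delta+\eta_r$. Apply Markov's inequality to the sum over the window, and again after the first partial sum that reaches $c/2$. The conditional probability of a splitting is then at most
$$\Big(\frac{W_p(r)}\delta+1\Big)\Big(\frac{3\delta+\eta_r}{c/2}\Big)^2 .$$
This vanishes when $p\to\infty$ and then $\delta\to0$. Only finitely many levels $r$ are involved, so the first claim follows.

For $\mathbf x<\mathbf y$, this claim bounds $\inf_{[\mathbf x,\mathbf y]}|\cdot|$ from below by $\min_{[A_p(\mathbf x),A_p(\mathbf y)]}\tilde H-o(1)$. If both points are good, the reverse bound holds up to $2\varepsilon$, because every interval of ranks of length $c$ contains a good point. Sampled points have uniform ranks and are good with probability tending to $1$. The GP convergence therefore follows from (2.1). ∎

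**Lemma 6.6.** *Under Condition K, we have $\sup_{\mathbf x}(|\mathbf x|-\tilde H(A_p(\mathbf x)))^+\to0$ in probability.*

*Proof.* The forest reaches level $T$ with probability at most $\|q_T\|_0$, which tends to $zv(T)$. We may therefore assume that it stays below $T$.

Consider the points of height $r$ whose progeny reaches level $r+\varepsilon$ but has value at most $1/\lambda$ there. Since
$$q_\varepsilon(s)-w_{\varepsilon,\lambda}(s)=\mathbb E_s\big[e^{-\lambda W(\varepsilon)};\ \text{survival until }\varepsilon\big],$$
their mean number is at most $3\|q_\varepsilon-w_{\varepsilon,\lambda}\|_r$. The upper limit of this bound is at most $3z(v(\varepsilon)-u_\varepsilon(\lambda))$. Taking $\lambda$ large, we may assume that there is no such point for any $r\in\varepsilon\mathbb N\cap[0,T]$.

Suppose that $b=A_p(\mathbf x)$ and $|\mathbf x|>\tilde H(b)+4\varepsilon$. Choose $r\in\varepsilon\mathbb N$ with $|\mathbf x|-2\varepsilon<r\le|\mathbf x|-\varepsilon$. Let $I$ be the progeny from level $r$ that contains $\mathbf x$.

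The function $\ell^{r+\varepsilon}$ increases by more than $1/\lambda$ across $I$. By (6.2) and (F1), with probability tending to $1$, this forces the interval $A_p(I)$ to contain some $b'$ with $\tilde H(b')=r+\varepsilon$.

But $\tilde H(b)<r-2\varepsilon$. So between $b$ and $b'$ there is an interval of length $c$ on which $\tilde H<r-\varepsilon$. The corresponding points belong to $I$ and have height at least $r$. None of them is good, which is a contradiction. ∎

### 6.4. End of the proofs

*Proof of Theorem 3.1.* Lemmas 5.1, 6.5 and 6.6 give $\sup_{\mathbf x}\big|\,|\mathbf x|-\tilde H(A_p(\mathbf x))\,\big|\to0$. Hence, uniformly in $\mathbf x$,
$$\mathbf m_p(\le\mathbf x)=\int_{\mathbf y\le\mathbf x}e^{|\mathbf y|}\,\tilde{\mathbf m}_p(d\mathbf y)=\int_0^{A_p(\mathbf x)}e^{\tilde H}+o(1)=A^{-1}\big(A_p(\mathbf x)\wedge A(\zeta)\big)+o(1).$$
Both stated convergences follow. By (2.1), the correspondence between $\mathbf x$ and the time $\mathbf m_p(\le\mathbf x)$ has vanishing distortion. It also matches the two measures up to a vanishing mass, which gives GHP convergence. ∎

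*Proof of Theorem 3.2.* Under Condition S, Condition Q at $t=0$ gives $\mathbb Ee^{-\lambda W_p(0)}\to e^{-\lambda}$. Since $\mathbb EW_p(0)=1$, it implies that $W_p(0)\to1$ in $L^1$.

(a) The direct implication follows from Proposition 5.2 and Lemma 6.5.

Conversely, GP convergence implies that $e^{-t}W_p(t)\,dt\Rightarrow e^{-t}Z(t)\,dt$. For $0<\delta<t$, let $W_p^-$ and $W_p^+$ be the averages of $e^{\kappa_p(r-t)}W_p(r)$ over $[t-\delta,t]$ and over $[t,t+\delta]$. They converge jointly in law to the corresponding averages $Z^\pm$. Their means also converge, so they are uniformly integrable. By the martingale property,
$$\mathbb E|W_p(t)-W_p^-|\le\mathbb E|W_p^+-W_p^-|\to\mathbb E|Z^+-Z^-|.$$
The right-hand side vanishes as $\delta\to0$. This proves finite-dimensional convergence at positive times. Time $0$ then follows from Proposition 5.2.

(b) Lemma 5.1 and Theorem 3.1 show that 1 implies 3. Part (a) and the continuity of the height in GHP show that 3 implies 2.

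Assume 2. Then Condition Q holds, and $\mu_p(q_t)\to v(t)$ by (F2). Since $q_t\ge w_{t,\lambda}$,
$$\limsup_p\mu_p(|q_t-v(t)h|)\le2\big(v(t)-u_t(\lambda)\big).$$
Letting $\lambda\to\infty$ gives 1. ∎

## 7. Proof of Theorems 4.1 and 4.3

### 7.1. A law of large numbers along the exploration

**Lemma 7.1.** *Assume Condition E and $q(n)\to0$. Consider unscaled forests whose roots have mean measure at most $C\mu/q(n)$. If $f\in L^1(\mu)$ and $\mu(f)=0$, then for every $T$,*
$$\frac1{N_n}\,\mathbb E\sup_{\mathbf x}\Big|\int_{\mathbf y\le\mathbf x,\ |\mathbf y|\le Tn}f(\mathbf y)\,d\mathbf y\Big|\to0 .$$

*Proof.* Let $\Sigma^tf(\mathbf x)=q(n)\sum_{\mathbf y\le\mathbf x,\,|\mathbf y|=t}f(\mathbf y)$. By invariance of $\mu$, we have $\mathbb E\sup|\Sigma^tf|\le C\mu(|f|)$.

Fix $r>0$. For a point $\mathbf y$ of height $t$, let $D_{\mathbf y}$ and $\bar D_{\mathbf y}$ be the sums of $f$ and of $|f|$ over its progeny at height $t+r$. Up to an error of at most $q(n)\max\bar D_{\mathbf y}$, the difference $\Sigma^{t+r}f-\Sigma^tM_rf$ equals $q(n)$ times a partial sum of the variables $D_{\mathbf y}-\mathbb E[D_{\mathbf y}\mid\mathcal G_t]$. These variables are conditionally independent.

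Split them according to whether $\bar D_{\mathbf y}\le B$, and apply Doob's $L^2$ inequality to the bounded part. This gives
$$\mathbb E\sup|\Sigma^{t+r}f-\Sigma^tM_rf|\le2B\sqrt{C\bar Vq(n)}+Bq(n)+3C\int\mu(ds)\,\mathbb E_s[\bar D;\bar D>B].$$
So the left-hand side tends to $0$, uniformly in $t$.

Integrate over $t\le Tn$ and divide by $n$. The boundary terms are $O(r/n)$. Averaging over $r\in[0,R]$, we find that the upper limit of the quantity in the statement is at most
$$CT\,\mu\Big(\Big|\frac1R\int_0^RM_rf\,dr\Big|\Big).$$
This vanishes as $R\to\infty$, by Lemma A.1(b). ∎

### 7.2. Proof of Theorem 4.1

Divide lengths by $n$ and use the value $q(n)h$. By (4.1), Condition K holds with $v(t)=t^{-\rho}$ whenever the roots have mean measure at most $C\mu/q(n)$.

The proof of Lemma 5.1 only uses that $v$ is a decreasing bijection, with $u_t(v(r))$ defined as $v(t+r)$. Apply it to the Poisson population of intensity $\mu/q(n)$. It shows that $\exp(-\lambda(1+\lambda^{1/\rho})^{-\rho})$ is the Laplace transform of a probability law. If $\rho<1$, this law would have mean $1$ and variance $0$, which is absurd. Thus $\rho\ge1$, and $v$ is the extinction function of $\psi(\lambda)=\rho\lambda^{1+1/\rho}$.

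Fix $z$ and take the first $[z/(\nu'(h)q(n))]$ trees. Cut each of them at its time $U$. The upper parts form a forest whose roots have mean measure at most $C'\mu/q(n)$. Its initial value tends to $z$ in $L^1$, by the law of large numbers.

Let $B_n(\mathbf x)$ be $N_n^{-1}$ times the integral of $h$ over the upper points preceding $\mathbf x$. Theorem 3.1 gives
$$\sup_{\mathbf x}\big|\,|\mathbf x|/n-H(B_n(\mathbf x)\wedge\zeta)\,\big|\to0,\qquad\sup B_n\to\zeta. \tag{7.1}$$
This extends to the points below the cuts. Indeed, such a point has bounded height. Its value of $B_n$ is that of the next root of the upper forest, or the total mass if there is no such root.

Apply Lemma 7.1 to $f=1/V-h$ and to $f=1-\bar Vh$. The parts below the cuts contribute only $O(1/q(n))=o(N_n)$ to the mean number of individuals and to the mean length. Hence, uniformly in $\mathbf x$ and in probability:

* the individual carrying $\mathbf x$ has index $N_n(B_n(\mathbf x)+o(1))$;
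* the total length preceding $\mathbf x$ is $N_n(\bar VB_n(\mathbf x)+o(1))$.

The first relation and (7.1) give the convergence of $\mathbb H$.

The contour first visits $\mathbf x$ at a time equal to twice the preceding length minus $|\mathbf x|$. This time is $N_n(2\bar VB_n(\mathbf x)+o(1))$, which settles the upward phases of $\mathbb C$. Each downward phase is monotone, lasts $O(n)=o(N_n)$, and joins two points with the same value of $B_n$. The joint convergence follows up to the end of these trees. Since $\zeta\to\infty$ as $z\to\infty$, it holds on every compact time interval.

For the converse, Theorem 3.2 gives $b_nq_{nt}\to v(t)h$ in $L^1(\mu)$ for all $t>0$. As $q_t$ is monotone in $t$ and $v$ is continuous, we get $q(xt)/q(x)\to v(t)/v(1)$ and $q_x/q(x)\to h$ as $x\to\infty$ along the reals. Since $v$ is strictly decreasing, this is (4.1). ∎

### 7.3. Proof of Theorem 4.3

Here $\|\cdot\|$ is the norm of $L^1(\pi)$, in which $\mathsf G$ is a contraction. Note that $\pi(\varphi)=1$. Set
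$$\mathsf Nf=\mathsf Mf-\mathsf Gf=E_\cdot\,\Phi(f(x_1),\dots,f(x_\xi)),\qquad \Phi(a)=\sum_i a_i-1+\prod_i(1-a_i).$$
The function $\theta\mapsto\Phi(\theta a)$ vanishes at $0$ together with its derivative. Its second derivative is nonnegative and nonincreasing on $[0,1]$. Hence
$$\theta^2\mathsf Nf\le\mathsf N(\theta f)\le\theta\,\mathsf Nf,\qquad0\le\theta\le1. \tag{7.2}$$
We also have $0\le\partial_i\Phi(a)\le1\wedge\sum_ja_j$.

For real-valued $g$, let $\bar g$ be its truncation to $[0,1]$, and put
$$\mathsf Gg=\mathsf G\bar g+\mathsf M(g-\bar g)=\mathsf Mg-\mathsf N\bar g.$$
This extension is still a contraction, because $\bar g$ and $g-\bar g$ are both nondecreasing in $g$.

*Step 1: short times.* We claim that there is $C_0$ such that, if $k\Psi(\varepsilon)/\varepsilon\to\delta\in(0,1/2)$, then
$$\limsup_{\varepsilon\to0}\|\mathsf G^kf_\varepsilon/\varepsilon-(1-\delta)\varphi\|\le C_0\delta^2. \tag{7.3}$$
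Write $f=f_\varepsilon$, $\Psi=\Psi(\varepsilon)$ and $c_\varepsilon=(f-\mathsf Gf)/\Psi$. We may assume that $c_\varepsilon\to c$ in $L^1(\pi)$, so that $\pi(c)=1$.

We use a corrector, as in Kurtz [17]. Given $\eta>0$, the mean ergodic theorem provides $\chi\in L^1(\pi)$ with $\|\mathsf M\chi-\chi-(c-\varphi)\|\le\eta$. For $j\le k$, let
$$\theta_j=1-j\Psi/\varepsilon,\qquad g_j=\theta_jf+\Psi\chi.$$
Since $\mathsf Mf-f=\mathsf Nf-\Psi c_\varepsilon$,
$$\mathsf Gg_j-g_{j+1}=\Psi\big[\mathsf M\chi-\chi-\theta_jc_\varepsilon+f/\varepsilon\big]+\big[\theta_j\mathsf Nf-\mathsf N(\theta_jf)\big]+\big[\mathsf N(\theta_jf)-\mathsf N\bar g_j\big].$$
The first term has norm at most $\Psi(\eta+\delta\|c\|+o(1))$. The second has norm at most $\Psi(\delta+o(1))$, by (7.2) and $\pi(\mathsf Nf)=\Psi$. The third has norm at most
$$\Psi\,E_\pi\Big[\sum_i|\chi(x_i)|\Big(1\wedge\sum_l(f+\Psi|\chi|)(x_l)\Big)\Big],$$
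which is $o(\Psi)$ by dominated convergence.

Sum these errors using the contraction property, and let $\eta\to0$. Since $\Psi=o(\varepsilon)$, this proves (7.3) with $C_0=1+\limsup\|c_\varepsilon\|$.

*Step 2: macroscopic times.* We claim that
$$0\le g_n\le1,\quad g_n/\varepsilon_n\to\lambda\varphi,\quad k_n/n\to t\qquad\Longrightarrow\qquad\mathsf G^{k_n}g_n/\varepsilon_n\to u_t(\lambda)\varphi . \tag{7.4}$$
Apply (7.3) with $\varepsilon=\lambda\varepsilon_n$ and $k\sim n\tau$, so that $\delta=\tau\rho\lambda^{\alpha-1}$. Over these $k$ generations, $\lambda$ is replaced by $\lambda-\tau\psi(\lambda)$, up to an error $O(\tau^2)$. This is the Euler scheme for $u$, and its errors add up by contraction. Letting $\tau\to0$ proves (7.4).

Next, if $0\le g_n\le1$ and $g_n/\varepsilon_n\to\lambda\varphi$, then
$$\varepsilon_n^{-1}\Big(1-\prod_i(1-g_n(x_i))\Big)\to\lambda\sum_i\varphi(x_i)=\lambda h\quad\text{in }L^1(\mu). \tag{7.5}$$
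To see this,. compare $g_n$ with $1-e^{-\lambda\varepsilon_n\varphi}$ and use dominated convergence.

In the rescaled model,
$$w_{t,\lambda}(\omega,a)=1-\prod_i(1-g_n(x_i))\qquad\text{with}\qquad g_n=\mathsf G^{[nt+a]}(1-e^{-\lambda\varepsilon_n\varphi}).$$
So (7.4) and (7.5) give Condition Q. Part (a) follows from Lemmas 6.1 and 6.5.

*Step 3: survival.* Let $a_j=\pi(\mathsf G^j1)$, which decreases to $0$. We have
$$\mathsf G^{j+n}1\le\mathsf M^n\mathsf G^j1\le Ca_j\varphi+e_n,\qquad\|e_n\|\le\beta_C(n)=o(\varepsilon_n).$$
Fix $B$ and $t$. Monotonicity, contraction, (7.4) and the bound $u_t(CB)\le t^{-\rho}$ give, uniformly in $j$,
$$a_j\le B\varepsilon_n\quad\Longrightarrow\quad a_{j+n+[nt]}\le(t^{-\rho}+o(1))\,\varepsilon_n. \tag{7.6}$$

Take $B=1$ and $t=3$. For large $n$, the inequality $a_j\le\varepsilon_n$ then implies $a_{j+4n}\le\varepsilon_{2n}$. Iterating along a dyadic sequence shows that $a_n=O(\varepsilon_n)$.

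We can now apply (7.6) with $j=n$. It gives $\limsup a_n/\varepsilon_n\le(1+2/t)^\rho$ for every $t$, so $\limsup a_n/\varepsilon_n\le1$. In the other direction,
$$\mathsf G^n1/\varepsilon_n\ge\mathsf G^n(1-e^{-\lambda\varepsilon_n\varphi})/\varepsilon_n\to u_1(\lambda)\varphi ,$$
and $u_1(\infty)=1$. The two bounds together give $\mathsf G^n1/\varepsilon_n\to\varphi$ in $L^1(\pi)$.

Finally, $q_n(\omega,a)=1-\prod_i(1-\mathsf G^{n-1}1(x_i))$. So (7.5) yields $q_n/\varepsilon_n\to h$, and monotonicity extends this to real times. ∎

## 8. Some examples

### 8.1. Large families

In the setting of Section 4.2, assume Condition E and let $\Xi=\sum_i\varphi(x_i)$. The choice $f_\varepsilon=1-e^{-\varepsilon\varphi}$ gives
$$(f_\varepsilon-\mathsf Gf_\varepsilon)(x)=E_xe^{-\varepsilon\Xi}-e^{-\varepsilon\varphi(x)}\ge0 .$$

*Finite variance.* Suppose that $\sigma^2=\int\mathrm{Var}_x(\Xi)\,\pi(dx)$ is finite and positive. Then $(f_\varepsilon-\mathsf Gf_\varepsilon)/\varepsilon^2$ is bounded by $\mathrm{Var}_x(\Xi)/2$ and converges to it. Condition R holds with $\varepsilon_n=2/(\sigma^2n)$. Functional convergence to the Brownian forest therefore follows from $\beta_C(n)=o(1/n)$.

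*Heavy tails.* Suppose that $P_\pi(\Xi>r)$ is regularly varying with index $-\alpha\in(-2,-1)$, and that $P_x(\Xi>r)/P_\pi(\Xi>r)$ converges in $L^1(\pi)$. We have
$$E_x[e^{-\varepsilon\Xi}-1+\varepsilon\Xi]=\varepsilon\int_0^\infty(1-e^{-\varepsilon r})P_x(\Xi>r)\,dr .$$
After division by $P_\pi(\Xi>1/\varepsilon)$, this has a nonzero limit in $L^1(\pi)$, by Potter's bounds.

The remaining term $e^{-\varepsilon\varphi}-1+\varepsilon\varphi$ is dominated by the previous one and is $O(\varepsilon^2)$ pointwise. It is therefore negligible, and Condition R holds with index $\alpha$.

### 8.2. Semi-pushed fronts

Consider particles on $(0,\infty)$ that move as Brownian motions with drift $-\gamma$ and are killed at $0$. They split in two at rate $(1+J(x))/2$, where $J\ge0$ is continuous with compact support. Models of this kind are studied in [26, 11].

Assume that, for some $\theta>0$, the equation $\phi''+J\phi=\theta^2\phi$ has a positive solution with $\phi(0)=0$ and $\int\phi^2=1$. The critical drift is then $\gamma=\sqrt{1+\theta^2}$. Put $\theta_\pm=\gamma\pm\theta$ and $\alpha=\theta_+/\theta_-$.

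**Corollary 8.1.** *Suppose that $\alpha<2$. Observe the process at integer times, with all roots at a fixed position. Then the convergence of Theorem 4.1 holds with the $\alpha$-stable height process, and $N_n\sim c\,n^{\alpha/(\alpha-1)}$ for some $c>0$.*

*Proof.* Let $\mathcal L=\frac12\partial^2-\gamma\partial+\frac12(1+J)$. The mean semigroup has density $e^{\gamma(x-y)}k_t(x,y)$, where $k_t$ is the Dirichlet heat kernel of $\frac12(\partial^2+J-\theta^2)$. Since $k_1>0$, Condition E holds with $\varphi\propto e^{\gamma x}\phi$ and $\pi\propto e^{-\gamma x}\phi\,dx$.

The top eigenvalue $0$ is simple and isolated, and $k_1(x,\cdot)$ is bounded in $L^2$. Hence $|k_n(x,y)-\phi(x)\phi(y)|$ decays exponentially, uniformly in $x$ and $y$. So does $\beta_1(n)$, because $\phi$ and $e^{-\gamma y}$ are integrable.

Gaussian bounds give $\mathsf M(x,\cdot)\le C_x\pi$. Thus $\delta_x$ is regular, with $U$ uniform on $[1,2)$. It remains to check Condition R.

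Let $Q$ be the classical increasing KPP wave [18]. It solves
$$Q''-2\gamma Q'+Q(1-Q)=0,$$
with $Q(+\infty)=1$ and $Q(x)\sim e^{\theta_-x}$ at $-\infty$. The equation reads $(\partial-\theta_+)(\partial-\theta_-)Q=Q^2$, so
$$Q'(x)-\theta_-Q(x)=-e^{\theta_+x}\int_x^\infty e^{-\theta_+y}Q(y)^2\,dy.$$
The integral converges at $-\infty$ because $\theta_+<2\theta_-$. It follows that $Q\le e^{\theta_-x}$ and that, for some $c_1>0$,
$$Q(x)=e^{\theta_-x}-c_1e^{\theta_+x}+o(e^{\theta_+x})\qquad\text{as }x\to-\infty.$$
The two equations above show that this expansion can be differentiated twice.

Choose $x_0$ beyond the support of $J$, so that $\varphi(x)=c_0e^{\theta_-x}$ for $x\ge x_0$. Let $\varsigma$ be a smooth function increasing from $0$ on $[0,x_0]$ to $1$ on $[x_0+1,\infty)$. Define
$$f_\varepsilon(x)=(1-\varsigma(x))\,\varepsilon\varphi(x)+\varsigma(x)\,Q\big(x+\theta_-^{-1}\log(c_0\varepsilon)\big).$$
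Then $f_\varepsilon\le\varepsilon\varphi$ and $f_\varepsilon/\varepsilon\to\varphi$ in $L^1(\pi)$.

The defect $d_\varepsilon=-\mathcal Lf_\varepsilon+\frac12(1+J)f_\varepsilon^2$ vanishes beyond $x_0+1$. Since $\varepsilon^2=o(\varepsilon^\alpha)$, we have, uniformly,
$$\varepsilon^{-\alpha}d_\varepsilon\to d=c_1c_0^\alpha\,\mathcal L(\varsigma e^{\theta_+x}).$$
On $[x_0,\infty)$ the density of $\pi$ is proportional to $e^{-\theta_+x}$, and
$$\int e^{-\theta_+x}\mathcal L(\varsigma e^{\theta_+x})\,dx=\theta.$$
Therefore $\pi(d)>0$.

Let $g_t$ solve the KPP equation $\partial_tg=\mathcal Lg-\frac12(1+J)g^2$, with $g_0=f_\varepsilon$ and a Dirichlet condition at $0$. By McKean's representation [18], $g_1=\mathsf Gf_\varepsilon$. The difference $D_t=f_\varepsilon-g_t$ satisfies
$$\partial_tD=\mathcal LD-\tfrac12(1+J)(f_\varepsilon+g_t)D+d_\varepsilon,\qquad D_0=0.$$
The additional killing rate tends to $0$ pointwise, since $g_t\le\varepsilon\varphi$. The Feynman–Kac formula and dominated convergence give
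$$\varepsilon^{-\alpha}(f_\varepsilon-\mathsf Gf_\varepsilon)\to\int_0^1e^{t\mathcal L}d\ dt\qquad\text{in }L^1(\pi).$$
The limit has integral $\pi(d)>0$. So Condition R holds with $\Psi(\varepsilon)\sim\pi(d)\varepsilon^\alpha$, and Theorems 4.3 and 4.1 apply. ∎

### 8.3. An example where tightness fails

The following example rests on the mechanism of long-living particles [25].

Let $E=\mathbb N$. An individual of type $x\ge1$ has a single child, of type $x-1$. An individual of type $0$ has zero or two children with equal probabilities. Their types are i.i.d. copies of a variable $Y$ with $\mathbb P(Y\ge k)=(k+1)^{-2}$.

Condition E holds with $\varphi=1$ and $\pi(k)=\pi(0)\mathbb P(Y\ge k)$. By Section 8.1, Condition R holds with $\varepsilon_n=2/(\pi(0)n)$.

For $x\le n$, decomposing at the last visit to $0$ gives $\mathsf M^n(x,k)\le\mathbb P(Y\ge k)$. With $C=1/\pi(0)$, we thus have
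$$\beta_C(n)\le\pi(\{x>n\})=O(\varepsilon_n).$$
However, the types $x>n$ have $\pi$-mass of exact order $\varepsilon_n$, and their lines surely survive until time $n$. So $q_n/\varepsilon_n$ is not uniformly integrable, and Condition K fails.

By Theorems 4.3(a) and 3.2(b), these forests converge to the Brownian forest in GP but not in GHP. The rate in Theorem 4.3(b) is therefore optimal.

## Appendix A. The stable population

Part (a) of the next lemma is classical; see [16].

**Lemma A.1.** *Assume Condition E.*

*(a) We have $M_th\le h$, with equality $\mu$-a.e., and $\mu M_t=\mu$.*

*(b) For $f\in L^1(\mu)$, we have $t^{-1}\int_0^tM_rf\,dr\to\mu(f)h$ in $L^1(\mu)$.*

*(c) Every probability $\nu\le C\pi_1$ is regular.*

*Proof.* Let $(X_k,Y_k)$ be the spine, that is, the Markov chain with transitions
$$\varphi(x)^{-1}E_x\sum_i\varphi(x_i)\delta_{(x_i,y_i)}.$$
Put $T_k=Y_1+\dots+Y_k$. Started from $X_0=x$, the law of $(X_k,T_k)$ is the mean measure of types and birth times in generation $k$, weighted by $\varphi/\varphi(x)$.

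When $X_0$ has law $\varphi\pi/\pi(\varphi)$, the spine is stationary and ergodic, and $\mathbb EY_1=1/\pi(\varphi)$. In particular $T_k\to\infty$.

(a) The quantity $M_th(\omega,a)$ is the sum over $y_i>a$ of $\varphi(x_i)$ times the probability that the spine from $x_i$ passes time $t-y_i+a$. This proves the first claim.

Now start the roots with intensity $\mu$, and extend the stationary spine to negative indices. The $\varphi$-weighted intensity of births in generation $k\ge1$ is
$$\pi(\varphi)\,\mathbb P\big(Y_{2-k}+\dots+Y_0<t\le Y_{1-k}+\dots+Y_0,\ X_0\in dx\big)\,dt.$$
Summing over $k$ shows that births have intensity $dt\,\pi(dx)$. Hence $\mu M_t=\mu$.

(b) By density, we may assume that $f\ge0$ and that $f$ vanishes when $V>B$. Let $g(x)=E_x\int_0^Vf(\omega,a)\,da$, so that $\pi(g)=\mu(f)$. Then
$$\int_0^tM_rf(\omega,a)\,dr\ge\sum_{i:\,y_i>a}\varphi(x_i)\,\mathbb E\Big[\sum_{k:\,T_k\le t-B-V}\frac g\varphi(X_k)\ \Big|\ X_0=x_i\Big].$$
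By Birkhoff's theorem and Fatou's lemma, $\liminf t^{-1}\int_0^tM_rf\,dr\ge\mu(f)h$ holds $\mu$-a.e. The averages and $\mu(f)h$ all have $\mu$-integral $\mu(f)$. Scheffé's argument then gives convergence in $L^1(\mu)$.

(c) In the population of intensity $\mu$, the children of roots born during $(0,1]$ have type intensity $\pi_1$. Draw a time $D$ from the conditional law of such a birth time given the type, and set $U=1-D$.

Up to the factor $C$, our tree up to time $U$ is dominated in mean by the descendants of these children up to time $1$. By the proof of (a), the mean number of births is at most $C$, and $\nu'\le C\mu$. Finally, $\nu'(h)=\nu(\varphi)>0$. ∎
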